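\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{d}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\title{The Range of the Dynamical Entropy of Binary Shifts and its Non-Additivity for Asymptotically Abelian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which numbers occur as the Connes-St\o rmer entropy of a binary shift of the hyperfinite II$_1$ factor. They fill the interval $[0,\frac12\log 2]$, of which only the end points were known to be attained. In our examples the entropy is that of a single classical subsystem, carried by a Bohr set. A related argument shows that the tensor product formula and the variational principle fail for automorphisms which are asymptotically abelian in norm.
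\end{abstract}

\section{Introduction}

A classical stationary process over two symbols can have any Kolmogorov-Sinai entropy between $0$ and $\log 2$. This entropy is additive under products, it is positive for every non-trivial process with trivial tail, and its supremum over the invariant measures is the topological entropy. Connes and St\o rmer \cite{cs} extended it to trace preserving automorphisms of von Neumann algebras, and Connes, Narnhofer and Thirring \cite{cnt} to $C^*$-dynamical systems. For non-commutative Bernoulli shifts, where observables at different sites commute, the extension has recently been shown to be a complete conjugacy invariant \cite{iso}. The standard test case without such commutativity is the \textsl{binary shift}. It translates a sequence of self-adjoint unitaries $s_j$, in which $s_i$ and $s_j$ commute or anticommute according to a prescribed bit $a(i-j)$. If the \textsl{bitstream} $a$ is not periodic, the $s_j$ generate the hyperfinite II$_1$ factor, and the entropy of the shift lies between $0$ and $\frac12\log 2$.

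We prove that every number in this interval is the entropy of a binary shift. We also consider shifts in which the signs are replaced by phases tending to $1$ with the distance. Such a shift is asymptotically abelian in norm, and we show that it can nevertheless violate additivity, positivity and the variational principle, all at once.

\medskip
Binary shifts were introduced by Powers \cite{powers} and Price \cite{price}. Their entropy has been computed for several classes of bitstreams. Price \cite{rational} treated the eventually periodic ones. Golodets and St\o rmer \cite{gs} treated further classes, among them the bitstreams supported on the even or on the odd integers. The result is $\frac12\log2$ in each of these cases.

Narnhofer, St\o rmer and Thirring \cite{nst} constructed a bitstream for which every non-trivial product of generators has large families of mutually anticommuting translates. The entropy is then zero, while the tensor square has entropy $\log 2$. This disproved the tensor product formula for general systems. Narnhofer and Thirring \cite{nt} showed that vanishing entropy is the typical behaviour. Accounts of these results are given in \cite[Sect.~9]{survey} and \cite[Ch.~12]{book}. To our knowledge it has remained open since the 1990s whether a binary shift can have any third value of the entropy.

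A binary shift is asymptotically abelian only if its bitstream has finite support. So the examples of \cite{nst,nt} say nothing about asymptotically abelian systems, the class that is relevant in statistical mechanics. For such systems there are positive results under additional hypotheses of exact commutativity. Neshveyev and St\o rmer \cite{ns} proved the variational principle under a locality assumption. Golodets and Neshveyev \cite{gn} proved complete positivity of the entropy for K-systems in which a dense set of observables commutes with the remote past. As far as we know, it was not known whether such hypotheses can be dropped, nor whether asymptotic abelianness implies the tensor product formula.

\medskip
We now outline the arguments. Their plan resembles that of the proof of the quantum Shannon-McMillan theorem by Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko\l a \cite{bkss}, which builds on work of Hiai and Petz \cite{hp}. There a quantum system is compared with a classical process, obtained by repeating an abelian block algebra along a sublattice. The state is split into extremal components, each component is examined separately, and a counting argument shows that the quantum system does no better than its classical subsystems. In \cite{bkss} disjoint blocks commute automatically. For binary shifts they do not, and our scheme differs in two ways.

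a) The sublattice is replaced by a \textsl{Bohr set}. Fix an irrational $\beta$ and $0\le\delta<\frac12$. We put $a(n)=0$ whenever $n\beta$ is within $\delta$ of an integer, and toss coins for the other bits. The generators $s_j$ with $j\beta\in[0,\delta]$ modulo $1$ commute. They form a classical subsystem of density $\delta$, which gives the lower bound $\delta\log2$.

b) The components are \textsl{pure} states, and what we count are the ends of the words in the $s_j$ which have a non-negligible expectation. The information that a state carries on a block is essentially at most $\log2$ times the number of right ends, and likewise for left ends. For a pure state, an interchange of two weak limits forbids a triangular pattern of anticommutation among these words (Theorem \ref{pattern}). The coins produce this pattern unless the differences between right and left ends essentially stay in the Bohr set. A sumset inequality on the circle then shows that one of the two sets of ends has density at most $\delta$.

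The splitting into components cannot be omitted. For $\delta>0$, a mixture of eigenstates of the subsystems belonging to different arcs can give a non-zero expectation to every generator.

The asymptotically abelian example is obtained by adapting the construction of \cite{nst} to small phases. The idea that non-commuting translates force expectations to vanish is due to \cite{nst}, as is the use of a commutative diagonal in a tensor product. The interchange of limits is modelled on Grothendieck's double limit criterion \cite{groth}.

\section{The Main Results}

We first recall the definition of the entropy. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\eta(t)=-t\log t$. For finite dimensional unital $*$-subalgebras $N_1,\dots,N_k$ of $M$ one sets
\begin{equation}\label{def}
H(N_1,\dots,N_k):=\sup\Big\{\sum_{i_1,\dots,i_k}\eta(\tau(x_{i_1\dots i_k}))-\sum_{j=1}^k\sum_{i}\tau\big(\eta(E_{N_j}x^j_{i})\big)\Big\}.
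\end{equation}
The supremum runs over the finite families of positive elements $x_{i_1\dots i_k}\in M$ with sum $1$. The element $x^j_i$ is the sum of those members for which $i_j=i$, and $E_N$ is the trace preserving conditional expectation onto $N$. For a $\tau$-preserving automorphism $\gamma$ one defines
\[
H(N,\gamma):=\lim_{k\to\infty}\frac1kH(N,\gamma(N),\dots,\gamma^{k-1}(N)),\qquad H(\gamma):=\sup_N H(N,\gamma).
\]
We use the following facts from \cite{cs} (see also \cite[Sect.~2]{survey}).
\begin{itemize}
\item[(H1)] $H(N_1,\dots,N_k)$ is symmetric in its arguments and increasing in each of them.
\item[(H2)] If $N_1,\dots,N_m\subset N$, then $H(N_1,\dots,N_k)\le H(N,N_{m+1},\dots,N_k)$.
\item[(H3)] If the $N_j$ are abelian and commute with each other, then $H(N_1,\dots,N_k)$ is the Shannon entropy of $\tau$ on the algebra they generate.
\item[(H4)] If $P_1\subset P_2\subset\dots$ are finite dimensional with weakly dense union, then $H(\gamma)=\lim_r H(P_r,\gamma)$.
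\end{itemize}
For a nuclear $C^*$-algebra with an invariant tracial state, the entropy of \cite{cnt} equals the entropy $H$ of the induced automorphism of the weak closure. We therefore use one symbol for both.

A \textsl{bitstream} is an even function $a:\zz\to\{0,1\}$ with $a(0)=0$. Let $\A$ be the universal $C^*$-algebra generated by self-adjoint unitaries $s_j$, $j\in\zz$, subject to
\[
s_is_j=(-1)^{a(i-j)}s_js_i .
\]
For a finite set $z\subset\zz$ the \textsl{word} $W_z$ is the product of the $s_j$, $j\in z$, in increasing order. The words with $z\subset I$ form a basis of the algebra $\A_I$ attached to a finite set $I$. There is a tracial state $\tau$ with $\tau(W_z)=0$ for $z\neq\emptyset$, and the words are orthonormal with respect to it. The \textsl{binary shift} is the automorphism given by $\sigma(s_j)=s_{j+1}$. If $a$ is not periodic, the weak closure of $\A$ in the GNS representation of $\tau$ is the hyperfinite II$_1$ factor \cite{price}. In this case it is known that
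\begin{equation}\label{known}
H(\sigma)\le\tfrac12\log2,\qquad H(\sigma\otimes\sigma)=\log 2,
\end{equation}
with equality in the first relation if $a$ has finite support \cite{gs,book}.

Let $\torus=\mathbb R/\zz$. Fix an irrational number $\beta$ and $0\le\delta<\frac12$. The \textsl{random bitstream with parameter $\delta$} is defined as follows. We set $a(n)=0$ if $n\beta\in[-\delta,\delta]$ in $\torus$. For the remaining $n>0$ the bits $a(n)=a(-n)$ are independent and take both values with probability $\frac12$.

\begin{theorem}[Range of the Entropy]\label{range}
Almost surely, the random bitstream with parameter $\delta$ is not periodic and its binary shift has the entropy
\[
H(\sigma)=\delta\log 2 .
\]
Consequently the entropies of the binary shifts of the hyperfinite II$_1$ factor are exactly the numbers in $[0,\frac12\log2]$.
\end{theorem}

\noindent\textbf{Remark:} \emph{For $\delta=0$ we recover the vanishing of the entropy for a typical bitstream. By (\ref{known}), the excess $H(\sigma\otimes\sigma)-2H(\sigma)$ in the tensor product formula takes every value in $[0,\log2]$.}

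\medskip
The upper bound in this theorem comes from a statement about individual pure states, which need not have any invariance. Let $\psi$ be a state on $\A$, let $\ell\geq1$ and $\eps>0$. We call a word $W_z$ \textsl{visible} if $z\ne\emptyset$, $\max z-\min z<\ell$ and $|\psi(W_z)|>\eps$. The left and right ends of the visible words are collected in
\[
E^-:=\{\min z\,|\ W_z\textrm{ visible}\}\cap\nn_0,\qquad E^+:=\{\max z\,|\ W_z\textrm{ visible}\}\cap\nn_0 .
\]
By $\ud(E)=\limsup_N \frac1N\#(E\cap[0,N))$ we denote the upper density of $E\subset\nn_0$.

\begin{proposition}\label{ends}
Almost surely, the random bitstream with parameter $\delta$ has the following property. For every pure state $\psi$ on $\A$, every $\ell$ and every $\eps$,
\[
\min\{\ud(E^-),\ud(E^+)\}\le\delta .
\]
\end{proposition}

For the second theorem let $\theta:\zz\to\mathbb R$ be an odd function. Let $\B$ be the universal $C^*$-algebra generated by unitaries $u_j$, $j\in\zz$, subject to
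\[
u_ju_k=e^{i\theta(j-k)}u_ku_j .
\]
It is a twisted group $C^*$-algebra of the abelian group $\bigoplus_\zz\zz$, hence nuclear. Its \textsl{words} are the ordered products $\prod_ju_j^{c_j}$ with finitely many non-zero exponents $c_j\in\zz$. As before, $\tau$ is the tracial state vanishing on all words other than $1$. The shift $u_j\mapsto u_{j+1}$ is denoted by $\alpha$.

An automorphism $\gamma$ of a von Neumann algebra $M$ is an \textsl{algebraic K-system} if there is a von Neumann subalgebra $M_0\subset\gamma(M_0)$ such that the algebras $\gamma^n(M_0)$, $n\in\zz$, generate $M$ and intersect in the scalars.

\begin{theorem}[Asymptotically Abelian Counterexample]\label{aa}
The function $\theta$ can be chosen such that
\begin{enumerate}
\item $\|[\alpha^n(x),y]\|\to0$ as $|n|\to\infty$, for all $x,y\in\B$,
\item $\tau$ is the only $\alpha$-invariant state, the corresponding weak closure of $\B$ is the hyperfinite II$_1$ factor, and on it $\alpha$ is an algebraic K-system,
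\item $H(\alpha^{-1})=0$, and $H(\alpha^{\otimes r})=0$ for all $r\ge1$,
\item $H(\alpha\otimes\alpha^{-1})=\infty$, and the topological entropy of $\alpha$ is infinite.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} \emph{Thus asymptotic abelianness in norm implies neither the tensor product formula, nor the variational principle, nor positivity of the entropy of a K-system. By item 3., passing to the regularized entropy $\lim_r\frac1rH(\gamma^{\otimes r})$ does not restore additivity.}

\section{Proofs of the Main Results}

We start with the two places where weak limits are used, Theorem \ref{pattern} for signs and Lemma \ref{phases} for general phases. Lemma \ref{coins} shows that the random bitstream produces the pattern which Theorem \ref{pattern} forbids. Lemmas \ref{bound}, \ref{count} and \ref{uniform} reduce upper bounds for the entropy to counting the ends of visible words in pure states. The proposition and the two theorems are then assembled from these parts.

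\begin{theorem}\label{pattern}
Let $a$ be any bitstream, $\psi$ a pure state on $\A$ and $\eps>0$. There are no sequences of words $(U_i)_{i\geq1}$, $(V_i)_{i\geq1}$ with $|\psi(U_i)|\ge\eps$ and $|\psi(V_i)|\ge\eps$ for all $i$ and
\begin{equation}\label{triangle}
U_iV_j=-V_jU_i\quad(i\le j),\qquad U_iV_j=V_jU_i\quad(i>j).
\end{equation}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{pattern}:}
Suppose that such sequences exist. We work in the GNS representation of $\psi$, which is irreducible and acts on a separable space. Passing to the same subsequence in both sequences preserves (\ref{triangle}). So we may assume that $U_i\to A$ and $V_i\to B$ weakly. By a diagonal argument we may also assume that, for each $m$, the sign in $U_is_m=\pm s_mU_i$ is eventually constant, and likewise for $V_i$.

Then $As_m=\pm s_mA$ for each $m$. Hence $A^*A$ and $AA^*$ commute with all generators and are scalars. The expectation of $A$ in the cyclic vector has modulus at least $\eps$, so these scalars are not zero and $A$ is invertible. The same holds for $B$.

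Multiplication is separately weakly continuous. In the first relation of (\ref{triangle}) we let $j\to\infty$ and afterwards $i\to\infty$, and get $AB=-BA$. In the second we take the limits in the opposite order and get $AB=BA$. Thus $AB=0$, which is impossible for invertible operators. \qed

\begin{lemma}\label{phases}
Let $|\lambda|=1$, $\lambda\ne1$ and $\eps>0$. There is an integer $N=N(\lambda,\eps)$ with the following property. If $v_1,\dots,v_N$ are unitaries in a $C^*$-algebra with $v_iv_j=\lambda v_jv_i$ for $i>j$, then every state $\psi$ satisfies $|\psi(v_i)|<\eps$ for some $i$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{phases}:}
Otherwise there is, for each $N$, a counterexample consisting of an algebra ${\cal C}_N$, unitaries $v_i^{(N)}$ and a state $\psi_N$. Put $v_i^{(N)}=1$ for $i>N$, and let $v_i$ be the class of $(v_i^{(N)})_N$ in $\prod_N{\cal C}_N/\bigoplus_N{\cal C}_N$. The limit of the $\psi_N$ along a free ultrafilter is a state $\psi$ on this quotient. We have $|\psi(v_i)|\ge\eps$ for all $i$, and $v_iv_j^*=\bar\lambda v_j^*v_i$ for all $i>j$.

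In the GNS representation of $\psi$ on the separable algebra generated by the $v_i$, a subsequence of $(v_i)$ converges weakly to some $A\ne0$. Letting first $i$ and then $j$ tend to infinity along it gives $AA^*=\bar\lambda A^*A$. Both $AA^*$ and $A^*A$ are positive and non-zero, so $\lambda=1$, a contradiction. \qed

For $J\subset\torus$ write $\nn(J):=\{n\in\nn_0\,|\ n\beta\in J\}$. By Weyl's theorem, $\nn(J)$ has density equal to the Lebesgue measure $|J|$ whenever $J$ is a finite union of arcs.

\begin{lemma}\label{coins}
Almost surely, the random bitstream with parameter $\delta$ has the following property. Let $y,z\subset\zz$ be finite and non-empty with $\min y=0=\max z$. Let $J,J'$ be open arcs with rational end points such that $J'-J$ is disjoint from $[-\delta,\delta]$. Let $G\subset\nn(J)$ and $G'\subset\nn(J')$ have positive upper density. Then there are $n_i\in G$ and $m_i\in G'$ such that the words $U_i=W_{y+n_i}$ and $V_i=W_{z+m_i}$ satisfy (\ref{triangle}).
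\end{lemma}

\noindent\textbf{Proof of Lemma \ref{coins}:}
There are countably many choices of $y,z,J,J'$, so we may fix one. The exceptional null set will not depend on $G$ and $G'$. We have $W_{y+n}W_{z+m}=e(n,m)W_{z+m}W_{y+n}$, where
\[
e(n,m):=\prod_{i\in y,\ j\in z}(-1)^{a(m-n+j-i)} .
\]
Note that $j-i\le0$ in this product, with equality for exactly one pair. Moreover, for $n\in\nn(J)$ and $m\in\nn(J')$ the bit $a(m-n)$ is one of the random bits.

We claim that almost surely
\begin{eqnarray}
\lim_{N\to\infty}\frac1N\sum_{m\in\nn(J'),\ m<N}e(n,m)\,e(n',m)&=&0\qquad\textrm{for all }n\ne n'\textrm{ in }\nn(J),\label{orth1}\\
\lim_{N\to\infty}\frac1N\sum_{n\in\nn(J),\ n<N}e(n,m)\,e(n,m')&=&0\qquad\textrm{for all }m\ne m'\textrm{ in }\nn(J').\label{orth2}
\end{eqnarray}
For (\ref{orth1}) let $n<n'$ and let $m$ be large. All arguments of $a$ in $e(n,m)e(n',m)$ are positive. The largest is $m-n$, and it occurs exactly once. Since $a(m-n)$ is a fair bit independent of the others, the product has mean zero. It depends only on bits whose arguments are within a fixed distance of $m$. Splitting the values of $m$ into residue classes modulo a large integer, we obtain sums of independent bounded variables of mean zero, and the strong law of large numbers applies.

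For (\ref{orth2}) let $m>m'$ and let $n$ be large. As $a$ is even, we may write the arguments as the positive numbers $n-m+i-j$ and $n-m'+i-j$. Now $n-m$ is the smallest of them and occurs exactly once, and we conclude in the same way.

Fix a bitstream satisfying (\ref{orth1}) and (\ref{orth2}), and let $E\subset\nn(J')$ have positive upper density. We say that $n\in\nn(J)$ \textsl{splits} $E$ if both sets $\{m\in E\,|\ e(n,m)=\pm1\}$ have positive upper density. Suppose that the distinct elements $n_1,\dots,n_k$ do not split $E$. Then there are signs $c_1,\dots,c_k$ such that $c_le(n_l,m)=1$ for all $l$ and all $m\in E$ outside a set of density zero. Expanding the square and using (\ref{orth1}) we get
\[
k^2\,\ud(E)\le\limsup_{N\to\infty}\frac1N\sum_{m\in\nn(J'),\ m<N}\Big(\sum_{l=1}^kc_l\,e(n_l,m)\Big)^2\le k .
\]
So $k\le1/\ud(E)$, and all but finitely many $n\in\nn(J)$ split $E$. By (\ref{orth2}) the same holds with the roles of $J$ and $J'$ exchanged.

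Put $G_0=G$ and $G_0'=G'$. Given $G_{i-1}$ and $G'_{i-1}$ of positive upper density, choose $n_i\in G_{i-1}$ which splits $G'_{i-1}$, and set
\[
G_i':=\{m\in G_{i-1}'\,|\ e(n_i,m)=-1\}.
\]
Then choose $m_i\in G_i'$ which splits $G_{i-1}$, and set
\[
G_i:=\{n\in G_{i-1}\,|\ e(n,m_i)=1\}.
\]
Both new sets have positive upper density, so the recursion continues. For $i\le j$ we have $m_j\in G_i'$, and for $i>j$ we have $n_i\in G_j$. This is (\ref{triangle}). \qed

Let $N$ be a finite dimensional unital subalgebra and $\psi$ a state whose restriction to $N$ has the density $\rho\in N$ with respect to $\tau$. We write
\[
F_\psi(N):=\tau(\rho\log\rho)
\]
for the relative entropy of $\psi$ and $\tau$ on $N$. It is a continuous convex function of $\psi$. The next estimate is standard (cf.\ \cite{nst,book}).

\begin{lemma}\label{bound}
For finite dimensional unital subalgebras $N_1,\dots,N_k$ of $M$,
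\[
H(N_1,\dots,N_k)\le\sup\sum_\iota p_\iota\sum_{j=1}^kF_{\psi_\iota}(N_j),
\]
where the supremum is taken over the finite convex decompositions $\tau=\sum_\iota p_\iota\psi_\iota$ into states.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{bound}:}
To a positive $x\ne0$ attach the weight $p=\tau(x)$ and the state $\psi=\tau(x\,\cdot)/p$. Its density on $N$ is $E_Nx/p$, whence
\[
-\tau(\eta(E_Nx))=pF_\psi(N)-\eta(p).
\]
Insert this into (\ref{def}) for every $x^j_i$. The terms containing $\eta$ add up to the Shannon entropy of a joint distribution minus the entropies of its marginals, which is at most zero. The state attached to $x^j_i$ is a convex combination of the states attached to the $x_{i_1\dots i_k}$ with $i_j=i$. Convexity of $F$ completes the proof. \qed

\begin{lemma}\label{count}
Let $a$ be any bitstream and $\ell\geq1$. There is a function $\kappa_\ell$ with $\kappa_\ell(\eps)\to0$ as $\eps\to0$ such that, for every state $\psi$ on $\A$, every interval $I\subset\nn_0$ of $\ell$ sites and either choice of the sign,
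\[
F_\psi(\A_I)\le\#(E^\pm\cap I)\,\log2+\kappa_\ell(\eps).
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{count}:}
We treat $E^+$. For $E^-$ one adds the sites in the reverse order. Let $\rho_i$ be the density of $\psi$ on the algebra of $I\cap(-\infty,i]$, that is,
\[
\rho_i=\sum_{z\subset I\cap(-\infty,i]}\psi(W_z)W_z^* .
\]
Then $F_\psi(\A_I)$ is the sum over $i\in I$ of the increments
\[
\Delta_i:=\tau(\rho_i\log\rho_i)-\tau(\rho_{i-1}\log\rho_{i-1})=\tau\big(\rho_i(\log\rho_i-\log\rho_{i-1})\big).
\]
The density $\rho_{i-1}$ is the mean of $\rho_i$ and its image under the automorphism which changes the sign of $s_i$ and fixes the other generators. So $\rho_i\le2\rho_{i-1}$, and operator monotonicity of the logarithm gives $\Delta_i\le\log2$.

If $i\notin E^+$, all words in $\rho_i-\rho_{i-1}$ have coefficients of modulus at most $\eps$. Hence $\|\rho_i-\rho_{i-1}\|\le2^\ell\eps$. The function $\rho\mapsto\tau(\rho\log\rho)$ is uniformly continuous on the compact set of densities in $\A_{[0,\ell)}$, and $\A_I$ is a translate of this algebra. So the increments with $i\notin E^+$ contribute at most some $\kappa_\ell(\eps)$ of the required kind. \qed

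\begin{lemma}\label{uniform}
Let $\gamma$ be an automorphism of a separable unital $C^*$-algebra and $g$ a weak-$*$ continuous convex function on its state space. Put $g_k(\psi):=\frac1k\sum_{j=0}^{k-1}g(\psi\circ\gamma^j)$. If $\limsup_kg_k(\psi)\le c$ for every pure state $\psi$, then
\[
\limsup_{k\to\infty}\ \max_\psi g_k(\psi)\le c ,
\]
where the maximum is taken over all states.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{uniform}:}
The state space is compact and metrizable. By Choquet's theorem every state $\psi$ is the barycenter of a probability measure $\nu$ carried by the pure states. Convexity gives $g_k(\psi)\le\int g_k\,d\nu$. The $g_k$ are uniformly bounded, so Fatou's lemma shows that $\limsup_kg_k(\psi)\le c$ holds for every state.

Let $\psi_k$ maximize $g_k$, and let $\mu_k$ be the uniform distribution on the $k$ states $\psi_k\circ\gamma^j$, $0\le j<k$. Choose a subsequence along which $g_k(\psi_k)=\int g\,d\mu_k$ tends to its upper limit and $\mu_k$ converges weakly to some $\mu$. The measure $\mu$ is invariant under $\psi\mapsto\psi\circ\gamma$. Therefore the upper limit equals $\int g\,d\mu=\int g_m\,d\mu$ for every $m$. Letting $m\to\infty$ and using Fatou's lemma again, we see that it is at most $c$. \qed

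\noindent\textbf{Proof of Proposition \ref{ends}:}
Take a bitstream as in Lemma \ref{coins}, and fix a pure state $\psi$ as well as $\ell$ and $\eps$. Let $D^\pm$ be the set of all $t\in\torus$ such that $E^\pm\cap\nn(J)$ has positive upper density for every open arc $J$ containing $t$. These sets are compact. We first show that
\begin{equation}\label{dens}
\ud(E^\pm)\le|D^\pm| .
\end{equation}
Let $O\supset D^\pm$ be a finite union of open arcs. Its complement is compact, so it is covered by finitely many arcs $J$ for which $E^\pm\cap\nn(J)$ has density zero. Hence $\ud(E^\pm)\le\ud(\nn(O))=|O|$. The infimum over $O$ gives (\ref{dens}).

Next we show that
\begin{equation}\label{diff}
D^+-D^-\subset[-\delta,\delta].
\end{equation}
Suppose that $t\in D^-$, $t'\in D^+$ and $t'-t\notin[-\delta,\delta]$. Choose open arcs $J\ni t$ and $J'\ni t'$ with rational end points, so small that $J'-J$ misses $[-\delta,\delta]$. Up to translation, visible words have only finitely many shapes. Thus there are $y$ and $z$ with $\min y=0=\max z$ such that
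\[
G=\{n\in\nn(J)\,|\ |\psi(W_{y+n})|>\eps\},\qquad G'=\{m\in\nn(J')\,|\ |\psi(W_{z+m})|>\eps\}
\]
both have positive upper density. Lemma \ref{coins} now provides sequences of words which are excluded by Theorem \ref{pattern}. This proves (\ref{diff}).

If one of the sets $D^\pm$ is empty, the assertion follows from (\ref{dens}). Otherwise we apply Raikov's inequality, a special case of Kneser's theorem \cite{kneser}: non-empty compact sets $X,Y\subset\torus$ satisfy $|X+Y|\ge\min\{1,|X|+|Y|\}$. Since $2\delta<1$, (\ref{diff}) yields $|D^+|+|D^-|\le2\delta$, and (\ref{dens}) finishes the proof. \qed

\noindent\textbf{Proof of Theorem \ref{range}:}
Infinitely many of the bits are random, so the law of $a$ has no atoms. There are only countably many periodic bitstreams. Hence $a$ is almost surely not periodic.

For the lower bound let $D=\nn([0,\delta])$. If $i,j\in D$, then $(i-j)\beta\in[-\delta,\delta]$ and so $a(i-j)=0$. The $s_j$ with $j\in D$ therefore commute, and under $\tau$ they are independent symmetric signs. Replace $\A_{\{j\}}$ by the scalars for $j\notin D$. By (H1) and (H3),
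\[
H(\A_{\{0\}},\dots,\A_{\{k-1\}})\ge\#(D\cap[0,k))\,\log2 .
\]
Since $D$ has density $\delta$, we obtain $H(\sigma)\ge\delta\log2$.

For the upper bound take a bitstream as in Proposition \ref{ends}. Fix $r,n\ge1$, and put $\ell=n+r$ and $I_j=[jn,jn+\ell)$. For every $E\subset\nn_0$ we have
\[
\sum_{j=0}^{k-1}\#(E\cap I_j)\le\#(E\cap[0,kn))+kr .
\]
Let $\psi$ be pure. We apply Lemma \ref{count} with that one of the sets $E^\pm$ which has upper density at most $\delta$, and then let $\eps\to0$. This gives
\[
\limsup_{k\to\infty}\frac1k\sum_{j=0}^{k-1}F_\psi(\A_{I_j})\le(n\delta+r)\log2 .
\]
Lemma \ref{uniform}, with $\gamma=\sigma^n$ and $g(\psi)=F_\psi(\A_{I_0})$, makes this bound uniform over all states. By Lemma \ref{bound},
\[
\limsup_{k\to\infty}\frac1kH(\A_{I_0},\dots,\A_{I_{k-1}})\le(n\delta+r)\log2 .
\]
Let $N=\A_{[0,r]}$. For $jn\le i<(j+1)n$ we have $\sigma^i(N)\subset\A_{I_j}$. So (H1) and (H2) yield
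\[
H(N,\sigma(N),\dots,\sigma^{kn-1}(N))\le H(\A_{I_0},\dots,\A_{I_{k-1}}),
\]
and consequently $H(N,\sigma)\le(\delta+r/n)\log2$. As $n$ is arbitrary, $H(\A_{[0,r]},\sigma)\le\delta\log2$ for every $r$. The same bound holds for the translates of these algebras, and (H4) gives $H(\sigma)\le\delta\log2$.

Thus all values in $[0,\frac12\log2)$ occur. By (\ref{known}) the value $\frac12\log2$ occurs as well, and no larger one does. \qed

\noindent\textbf{Proof of Theorem \ref{aa}:}
With the integers from Lemma \ref{phases} put
\[
Q_k:=k\cdot\max_{1\le p\le k}N(e^{ip/k},1/k),\qquad k\geq1.
\]
Let $L_1=2$ and $L_{k+1}=Q_kL_k+k+2$. We define
\[
\theta(\pm qL_k):=\pm\frac1k\qquad(k\geq 1,\ 1\le q\le Q_k),
\]
and $\theta=0$ at all other integers. The choice of the $L_k$ ensures that
\begin{equation}\label{isolated}
\theta(qL_k+d)=0\qquad\textrm{for }1\le q\le Q_k,\ 0<|d|\le k .
\end{equation}
Since $\theta(n)\to0$, the commutation phase of $\alpha^n(x)$ and $y$ tends to $1$ for any two words $x,y$. Item 1.\ follows by linearity and density.

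Fix $r$ and put $\gamma=\alpha^{\otimes r}$. Let $w\neq1$ be a tensor product of $r$ words, with exponents $c^1_j,\dots,c^r_j$. Then $\gamma^n(w)w=e^{i\phi(n)}w\gamma^n(w)$, where
\[
\phi(n)=\sum_{l=1}^r\sum_{j,j'}c^l_jc^l_{j'}\,\theta(n+j-j').
\]
Put $p=\sum_{l,j}(c^l_j)^2\ge1$. Let $k\ge p$ be at least as large as the diameters of the supports of the $c^l$. By (\ref{isolated}),
\begin{equation}\label{phi}
\phi(qL_k)=p/k\qquad(1\le q\le Q_k).
\end{equation}
So for each $m$ the unitaries $v_q=\gamma^{m+qL_k}(w)$, $0\le q<Q_k$, satisfy the relations of Lemma \ref{phases} with $\lambda=e^{ip/k}\neq1$, and so does each subfamily. For any state $\psi$, fewer than $Q_k/k$ of them have $|\psi(v_q)|\ge1/k$. The mean of $|\psi(v_q)|^2$ over $q$ is therefore at most $2/k$.

An interval of $Q_kL_k$ integers is the disjoint union of $L_k$ such progressions. Hence
\[
\frac1n\sum_{m=0}^{n-1}|\psi(\gamma^m(w))|^2\le\frac2k+\frac{Q_kL_k}{n}
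\]
for all $\psi$ and $n$. We let $n\to\infty$ and then $k\to\infty$. With the Cauchy-Schwarz inequality we obtain
\begin{equation}\label{mixing}
\lim_{n\to\infty}\ \sup_\psi\ \frac1n\sum_{m=0}^{n-1}|\psi(\gamma^m(b))|^2=0
\end{equation}
for every finite linear combination $b$ of tensor products of words which has trace zero.

\textsl{Proof of item 2.}: By (\ref{mixing}) with $r=1$, an invariant state vanishes on all words other than $1$, so it equals $\tau$. The words form an orthonormal basis of the GNS space, and conjugation by a word multiplies each of them by a phase. By (\ref{phi}), every word $w\ne1$ fails to commute with one of its translates. So the expansion of a central element contains only the word $1$, and the weak closure is a II$_1$ factor. It is injective because $\B$ is nuclear, hence hyperfinite \cite{connes}. Let $M_0$ be generated by the $u_j$ with $j\le0$. The algebras $\alpha^n(M_0)$ increase and generate the factor. The expansion of an element of their intersection can contain only the word $1$, so the intersection consists of the scalars.

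\textsl{Proof of item 3.}: We write $\tau$ also for the product trace. Let $N$ be a finite dimensional unital subalgebra of the weak closure of $\B^{\otimes r}$, with orthonormal basis $1,b_1,\dots,b_t$. From $x\log x\le x^2-x$ we get
\[
F_\psi(\gamma^m(N))\le\sum_{l=1}^t|\psi(\gamma^m(b_l))|^2 .
\]
Given $\eps>0$, choose $b_l'$ as in (\ref{mixing}) with $\|b_l-b_l'\|_2\le\eps$. For every convex decomposition $\tau=\sum_\iota p_\iota\psi_\iota$ and every $x$,
\[
\sum_\iota p_\iota|\psi_\iota(x)|^2\le\sum_\iota p_\iota\psi_\iota(x^*x)=\|x\|_2^2 .
\]
We apply this to $x=\gamma^m(b_l-b_l')$. Then Lemma \ref{bound} yields
\[
\frac1nH(N,\gamma(N),\dots,\gamma^{n-1}(N))\le2t\eps^2+2\sum_{l=1}^t\sup_\psi\frac1n\sum_{m=0}^{n-1}|\psi(\gamma^m(b_l'))|^2 .
\]
By (\ref{mixing}), $H(N,\gamma)\le2t\eps^2$. As $\eps$ and $N$ are arbitrary, $H(\gamma)=0$. The symmetry in (H1) gives $H(\alpha^{-1})=H(\alpha)=0$.

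\textsl{Proof of item 4.}: The unitaries $x_j=u_j\otimes u_{-j}$ commute because $\theta$ is odd, and $\alpha\otimes\alpha^{-1}$ maps $x_j$ to $x_{j+1}$. Every non-trivial monomial in them has trace zero, so they are independent and uniformly distributed on the circle. Let $N$ be spanned by the spectral projections of $x_0$ for $q$ equal arcs. By (H3), $H(N,\alpha\otimes\alpha^{-1})=\log q$, and $q$ is arbitrary. Finally, on nuclear $C^*$-algebras the topological entropy $ht$ majorizes the dynamical entropy, is subadditive under tensor products and is unchanged by inversion \cite{voiculescu}. Hence $2\,ht(\alpha)\ge H(\alpha\otimes\alpha^{-1})=\infty$. \qed

\section{Comment}

In Theorem \ref{range} the entropy is $\log2$ times the density of a family of independent commuting words of bounded length. It is natural to ask whether, for every bitstream, the entropy is the supremum of the values obtained from such families. We have not proved this. Theorem \ref{pattern} holds for all bitstreams, but it gives no information when the anticommuting pairs are too sparse to form the pattern (\ref{triangle}). We also leave open the tensor product formula for translations of quantum spin systems, since the example in Theorem \ref{aa} depends on commutators which decay without vanishing at all large distances.

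\end{document}
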